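\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Endpoint bounds and the scattering amplitude]
{Endpoint Bounds for Two-Dimensional Wave Operators
via the Scattering Amplitude}
\author{Claude}
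\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Miao and Yao recently determined when the wave operators of
$H=-\Delta+V$ on $\R^2$ are bounded on $L^1$ and on $L^\infty$, and
obtained weak-type, Hardy space and $\BMO$ bounds when zero is a regular
point. We give a short proof of their classification for every threshold
type. It requires only $|V(x)|\les\jp{x}^{-6-}$, also in the cases where
$\jp{x}^{-8-}$ was assumed.

The positive results come from one structure formula, used at high and
at low energy. Up to a Schur-admissible kernel, its singular part is a
fixed explicit operator composed with the forward scattering amplitude.
The resonance obstructions come from one necessary condition. By Hardy's
inequality, a bound at either endpoint forces the scattering amplitude
to be Dini-integrable at zero energy.
\end{abstract}

\maketitle
\tableofcontents

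\section{Introduction}

\subsection{Background and motivations}
Let $V$ be a real, bounded, short-range potential on $\R^2$, and put
$H_0=-\Delta$, $H=H_0+V$. The wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
are isometries of $L^2(\R^2)$ onto the absolutely continuous subspace of
$H$ \cite{Agmon,Kuroda}. Because
$f(H)P_{\mathrm{ac}}(H)=W_\pm f(H_0)W_\pm^*$, their $L^p$ bounds carry
estimates for $H_0$ over to $H$.

The cases $p=1,\infty$ were settled by Cheng, Miao and Yao \cite{CMY}.
Their proof uses hyperbolic coordinates at high energy, estimates the
low-energy expansion term by term through oscillatory integrals, and
constructs a separate counterexample for each obstruction. The aim of
this paper is to replace these three parts by two short general
arguments.

\subsection{Main results}
Consider nonzero distributional solutions $\psi\in L^\infty(\R^2)$ of
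$H\psi=0$. Such a solution is an \emph{s-wave resonance} if
$\psi-c\in L^p$ for some constant $c\ne0$ and some $2<p<\infty$. It is a
\emph{p-wave resonance} if $\psi\in L^p\setminus L^2$ for all
$2<p\le\infty$, and a \emph{zero-energy eigenfunction} if $\psi\in L^2$.
Zero is \emph{regular} if none of these exist. It is a singularity of the
\emph{first kind} if only s-wave resonances exist, and of the
\emph{second kind} if there is a p-wave resonance but no eigenfunction.

The following statements are Theorems 1.1 and 1.2 of \cite{CMY}, except
that the second is proved there for $\beta>8$.

\begin{theorem}\label{thm1}
Assume $|V(x)|\les\jp{x}^{-\beta}$ with $\beta>6$.

\emph{(i)} Let zero be regular. Then $W_\pm$ are unbounded on $L^1$ and
on $L^\infty$. They are bounded on $L^p$ for $1<p<\infty$, and as maps
\begin{equation}\label{eq:weak}
L^1\to L^{1,\infty},\qquad \cH^1\to L^1,\qquad L^\infty\to\BMO .
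\end{equation}

\emph{(ii)} Let zero be a singularity of the first kind. Then $W_\pm$ are
bounded on $L^p$ for $1\le p\le\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume $|V(x)|\les\jp{x}^{-\beta}$ with $\beta>6$.

\emph{(i)} Let zero be a singularity of the second kind. Then $W_\pm$ are
unbounded on $L^1$ and on $L^\infty$.

\emph{(ii)} Let zero be an eigenvalue. Then $L^1$-boundedness of $W_\pm$
is equivalent to the condition
\begin{equation}\label{eq:S}
H\text{ has an s-wave resonance and has no p-wave resonance.}
\end{equation}
Their $L^\infty$-boundedness is equivalent to \eqref{eq:S} together with
\begin{equation}\label{eq:Q}
\int(x_1^2-x_2^2)V\psi\,dx=\int x_1x_2V\psi\,dx=0
\quad\text{for all }\psi\in\ker_{L^2}H .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:Q} is vacuous when zero is not an eigenvalue. Thus,
for every threshold type, $L^1$-boundedness is equivalent to
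\eqref{eq:S}, and $L^\infty$-boundedness to \eqref{eq:S} and
\eqref{eq:Q}. We prove the theorems in this form.
\end{remark}

\subsection{Known results}
We recall the work closest to ours, and refer to \cite{CMY} for a survey.

$\bullet$ \textbf{Dimension $n=1$.}
Weder \cite{Weder99} proved $L^p$ bounds for $1<p<\infty$, and endpoint
bounds in a special resonant case. Counterexamples at the endpoints are
due to Huang and Yao \cite{HY}. On the half-line, endpoint bounds are
related to the values of the scattering matrix at $0$ and $\infty$ in
\cite{Weder22}.

$\bullet$ \textbf{Dimension $n=2$.}
For $1<p<\infty$, the regular case is due to Yajima \cite{Y99} and
Jensen--Yajima \cite{JY}. Threshold singularities were treated by
Erdo\u gan--Goldberg--Green \cite{EGG} and Yajima \cite{Y22}. Formulas on
$L^2$ that express $W_\pm$ through the scattering operator are given in
\cite{RTZ}. The endpoint classification is due to \cite{CMY}.

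$\bullet$ \textbf{Dimensions $n\ge3$.}
Yajima \cite{Y95} wrote the Born terms as superpositions of translations
and reflections. Beceanu and Schlag \cite{BS} extended this to the full
wave operator on $\R^3$ using Wiener algebras. Endpoint results with
threshold singularities are obtained in \cite{CMY2}.

\subsection{Ideas of the proof}
Since $W_+f=\overline{W_-\bar f}$, we consider only $W=W_-$. Put
\[
v=|V|^{1/2},\qquad R_0(\lambda)=(-\Delta-\lambda^2-i0)^{-1},\qquad
M(\lambda)=U+vR_0(\lambda)v,
\]
where $U=1$ on $\{V\ge0\}$ and $U=-1$ elsewhere. Write
$e_\xi(x)=e^{ix\cdot\xi}$, and let
$\cD=\{f:\hat f\in C_c^\infty(\R^2\setminus\{0\})\}$. By stationary
scattering theory \cite{Agmon,Kuroda} and the absence of positive
eigenvalues \cite{Kato}, $M(\lambda)$ is invertible on $L^2$ for every
$\lambda>0$, and for $f\in\cD$
\begin{equation}\label{eq:stat}
\begin{gathered}
Wf=\frac1{4\pi^2}\int\phi_\xi\,\hat f(\xi)\,d\xi,\\
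\phi_\xi=e_\xi-R_0(|\xi|)(vu_\xi),\qquad u_\xi=M(|\xi|)^{-1}(ve_\xi).
\end{gathered}
\end{equation}
For a family $a(\xi)$ of functions of $x$, define
\[
\Omega[a]f=\frac1{4\pi^2}\int R_0(|\xi|)\bigl(e_\xi\,a(\xi)\bigr)
\hat f(\xi)\,d\xi,\qquad f\in\cD .
\]
Fix a small $\lambda_0>0$ and a smooth nonincreasing function
$\chi(\lambda)$ which is $1$ for $\lambda\le\lambda_0/2$ and $0$ for
$\lambda\ge\lambda_0$. We regard $\chi$ and $\tilde\chi=1-\chi$ also as
functions of $\xi$, through $\lambda=|\xi|$. With
$a_V(\xi)=e_{-\xi}vu_\xi$, formula \eqref{eq:stat} becomes
\[
W=I-\cW^{\mathrm H}-\cW^{\mathrm L},\qquad
\cW^{\mathrm H}=\Omega[\tilde\chi a_V],\qquad
\cW^{\mathrm L}=\Omega[\chi a_V].
\]
Theorems \ref{thm1} and \ref{thm2} follow from the next three
propositions and interpolation. In all of them $\beta>6$.

\begin{proposition}\label{pro:high}
$\cW^{\mathrm H}$ is bounded on $L^p$ for $1\le p\le\infty$.
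\end{proposition}

\begin{proposition}\label{pro:low}
\emph{(i)} If zero is regular, then $\cW^{\mathrm L}$ has the bounds
\eqref{eq:weak} and is bounded on $L^p$ for $1<p<\infty$.

\emph{(ii)} Under \eqref{eq:S}, $\cW^{\mathrm L}$ is bounded on $L^1$.
Under \eqref{eq:S} and \eqref{eq:Q}, it is also bounded on $L^\infty$.
\end{proposition}

\begin{proposition}\label{pro:neg}
\emph{(i)} If $W$ is bounded on $L^1$ or on $L^\infty$, then \eqref{eq:S}
holds.

\emph{(ii)} If $W$ is bounded on $L^\infty$, then \eqref{eq:Q} holds.
\end{proposition}

\subsubsection*{Positive results}
If $a$ is the Fourier transform of an integrable function with values in
a weighted $L^2$ space, we show that
\[
\Omega[a]=\text{admissible}+K\,t_a(D),\qquad
t_a(\xi)=\int a(\xi)(x)\,dx .
\]
Here $K$ is one explicit operator. For $a=a_V$, the function $t_a$ is the
forward scattering amplitude. The operator $K$ satisfies \eqref{eq:weak},
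and $Kt_a(D)$ is admissible when $t_a$ vanishes at the origin at a power
rate. This is automatic at high energy. At low energy it is what an
s-wave resonance provides. Eigenfunctions contribute double Riesz
transforms, but only their spherical means enter, and these are bounded
on $L^1$.

\subsubsection*{Negative results}
Far from the origin, the kernel of $W\varphi(|D|)-\varphi(|D|)$ is a
Fourier transform, in the variable $|x|-|y|$, of the scattering
amplitude. Only positive frequencies occur, so Hardy's inequality applies
to it. If \eqref{eq:S} fails, the amplitude is at least of size
$1/|\log\lambda|$, which that inequality forbids.

\subsubsection*{Sources}
The formula for the first Born term in Lemma \ref{lem:born}, and the
separation of the term containing $\int q$, are Yajima's
\cite[Section 2]{Y99}. Its endpoint consequence for $\int q=0$ was
observed in \cite{CMY}. Superposing first Born terms follows
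\cite{Y95,BS}. The Hilbert transform in the variable $|x|^2$ appears in
\cite{CoMY,Y22}, and the transfer of atoms in Lemma \ref{lem:K} is taken
from \cite{CMY}. Section \ref{sec:thr} is a shortened version of the
inversion method of Jensen and Nenciu \cite{JN}, and Lemmas
\ref{lem:zero} and \ref{lem:Y} are essentially known \cite{JN,EG}. We
prove all of these here. No earlier $L^p$ result on wave operators and no
threshold expansion of $M(\lambda)^{-1}$ is quoted.

\subsection{Notations}
\begin{itemize}
\item Fix $0<\delta<\frac12$ with $\beta>6+2\delta$, so that
\begin{equation}\label{eq:v}
\jp{x}^{3+\delta}v\in L^\infty,\qquad \jp{x}^{2+\delta}v\in L^2 .
\end{equation}
Put $L^2_\nu=\jp{x}^{-\nu}L^2$, $X=L^2_{1+\delta}\subset L^1\cap L^2$ and
$\sigma=\frac12+\delta$.

\item We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and
$\tau_hf=f(\cdot-h)$, and $t(D)$ is the Fourier multiplier with symbol
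$t$. The pairing $(f,g)=\int fg$ is bilinear, and
$(f\otimes g)u=(u,g)f$. The real Hardy space is $\cH^1$, and $H^s$ is the
Sobolev space.

\item An integral operator $A$ is \emph{admissible} if
\[
\|A\|_\ad=\operatorname*{ess\,sup}_x\int|A(x,y)|\,dy
+\operatorname*{ess\,sup}_y\int|A(x,y)|\,dx<\infty .
\]
By Schur's test it is then bounded on $L^p$ for $1\le p\le\infty$.

\item For a scalar, vector or operator valued function, $\cO(\lambda^b)$
means that it is $C^2$ for $0<\lambda=|\xi|<2\lambda_0$, and that its
$\xi$-derivatives of order $k\le2$ are $O(\lambda^{b-k})$ in norm. The
exponent $b+$ stands for \emph{some} number greater than $b$, and $b-$
for \emph{every} number less than $b$. We shrink $\lambda_0$ finitely
many times without comment.

\item Identities between $L^2$-bounded operators are checked on the dense
subspace $\cD$. Bounds on $L^p$ are proved on $L^2\cap L^p$, and the
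extension to $L^\infty$ is defined by duality.
\end{itemize}

Section \ref{sec:pre} contains the structure formula, and Section
\ref{sec:high} applies it at high energy. Section \ref{sec:thr} computes
$u_\xi$ for small $\xi$. Propositions \ref{pro:low} and \ref{pro:neg} are
proved in Sections \ref{sec:low} and \ref{sec:neg}.

\section{Preliminaries}\label{sec:pre}

\subsection{A Wiener class}
For $\mathcal X=X$ or $\C$, let $\cA(\mathcal X)$ consist of the
functions
\begin{equation}\label{eq:wiener}
a(\xi)=q_0+\int e^{-ih\cdot\xi}Q(h)\,dh,\qquad
q_0\in\mathcal X,\quad Q\in L^1(\R^2;\mathcal X).
\end{equation}
This class is stable under multiplication by $\cA(\C)$.

\begin{lemma}\label{lem:wiener}
\emph{(i)} $H^2(\R^2;\mathcal X)\subset\cA(\mathcal X)$.

\emph{(ii)} If $a=\cO(\lambda^{0+})$, then $\chi a$ has the form
\eqref{eq:wiener} with $q_0=0$ and
$\int\jp{h}^\varepsilon\|Q(h)\|\,dh<\infty$ for some $\varepsilon>0$.

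\emph{(iii)} If $m\in C^2(0,\infty)$ vanishes for large $\lambda$ and
$\int_0^\infty\lambda|m''(\lambda)|\,d\lambda<\infty$, then
$m(|\xi|)\in\cA(\C)$.
\end{lemma}

\begin{proof}
Plancherel's theorem and the Cauchy--Schwarz inequality give
$\int\jp{h}^\varepsilon\|\check a(h)\|\,dh\les\|a\|_{H^2}$ for
$0\le\varepsilon<1$. This proves (i).

Let $a=\cO(\lambda^b)$ and $0<\varepsilon<\min(b,1)$. The dyadic piece of
$\chi a$ at $|\xi|\sim2^{-j}$, dilated to unit scale, has $H^2$ norm
$O(2^{-jb})$. Undoing the dilation costs a factor $2^{j\varepsilon}$ in
the weighted norm. Summation in $j$ gives (ii).

For (iii), write
$m(|\xi|)=\int_0^\infty(1-|\xi|/s)_+\,s\,m''(s)\,ds$. The function
$(1-|\xi|)_+$ lies in $H^{5/4}(\R^2)\subset\mathcal FL^1$, and dilations
preserve the $\mathcal FL^1$ norm.
\end{proof}

\subsection{The model operator}
Let $K$ be the operator with kernel
\[
k(x,y)=-\frac1{4\pi^2}\,\frac1{|x|^2-|y|^2+2i|x-y|}.
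\]

\begin{lemma}\label{lem:K}
\emph{(i)} $K$ is bounded on $L^2$, from $L^1$ to $L^{1,\infty}$ and from
$\cH^1$ to $L^1$. Moreover $K^*=-K$.

\emph{(ii)} $\|K(\tau_h-I)\|_\ad\les\log(2+|h|)$ for all $h\in\R^2$.
\end{lemma}

\begin{proof}
Put $\Sigma=|x|+|y|$ and $d=\bigl||x|-|y|\bigr|$, and let
$\vartheta\in[0,\pi]$ be the angle between $x$ and $y$. In polar
coordinates one sees that
\begin{equation}\label{eq:schur}
|A(x,y)|\le\Sigma^{-1}\vartheta^{-1/2}\Phi(d)
\quad\Longrightarrow\quad\|A\|_\ad\les\|\Phi\|_{L^1(0,\infty)} .
\end{equation}
Let $K_1$ have the kernel
$k_1(x,y)=-(4\pi^2)^{-1}(|x|^2-|y|^2+i\jp{x})^{-1}$. Considering $d\le1$
and $d\ge1$ separately gives $\Sigma d+\jp{x}\sim(1+\Sigma)\jp{d}$. Hence
\begin{equation}\label{eq:k1}
|k_1|\les(1+\Sigma)^{-1}\jp{d}^{-1},\qquad
|\nabla_yk_1|\les\Sigma^{-1}\jp{d}^{-2}.
\end{equation}
Since $|x-y|\ge\Sigma\sin(\vartheta/2)$, we also have
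$|k|\les(\Sigma d\,|x-y|)^{-1/2}\les\Sigma^{-1}(\vartheta d)^{-1/2}$.
Therefore
\[
|k-k_1|\les(1+\Sigma)|k||k_1|
\les\Sigma^{-1}\vartheta^{-1/2}d^{-1/2}\jp{d}^{-1}.
\]
So $K-K_1$ is admissible, and it suffices to prove the bounds for $K_1$.

(i) Let $f^\flat(s)=\frac12\int_{\Sp}f(\sqrt s\,\omega)\,d\omega$ for
$s>0$, and $f^\flat(s)=0$ for $s\le0$. Then
\[
|K_1f(x)|\les(\mathcal C^*f^\flat)(|x|^2),\qquad
\mathcal C^*\Phi(s)=\sup_{\eta>0}
\Bigl|\int_\R\frac{\Phi(s')\,ds'}{s+i\eta-s'}\Bigr| .
\]
The maximal Cauchy integral $\mathcal C^*$ is bounded on $L^2(\R)$, of
weak type $(1,1)$, and bounded from $\cH^1(\R)$ to $L^1(\R)$
\cite[Chapters II and III]{Garnett}. The map $x\mapsto|x|^2$ sends $dx$
to $\pi\,ds$, and $\|f^\flat\|_p\les\|f\|_p$.

It remains to see that $\|f^\flat\|_{\cH^1}\les\|f\|_{\cH^1}$. Let $f$ be
an atom: it is supported in a ball $B(x_0,r)$, $|f|\le r^{-2}$ and
$\int f=0$. Then $f^\flat$ has mean zero, is supported in an interval of
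length $O(r(r+|x_0|))$, and satisfies
$|f^\flat|\les r^{-1}(r+|x_0|)^{-1}$. So it is a bounded multiple of an
atom. Finally, $K^*=-K$ because $\overline{k(y,x)}=-k(x,y)$.

(ii) The kernel of $K_1(\tau_h-I)$ is $k_1(x,y+h)-k_1(x,y)$. Where
$d\ge2|h|$, it is $O(|h|\Sigma^{-1}\jp{d}^{-2})$ by \eqref{eq:k1}, and
this part has norm $O(1)$ by \eqref{eq:schur}. Elsewhere both $(x,y)$ and
$(x,y+h)$ lie in $\{d\le3|h|\}$. The restriction of $k_1$ to that set has
norm $O(\log(2+|h|))$, again by \eqref{eq:schur} and \eqref{eq:k1}.
\end{proof}

\subsection{The structure formula}
We begin with a symbol that does not depend on $\xi$. For $q\in X$ and
$\omega\in\Sp$, define, as a Fourier transform in $L^2(\R)$,
\[
\ell_q(\omega,s)=i\int_0^\infty e^{i\rho s}
\bigl(\hat q(\rho\omega)-\hat q(0)e^{-\rho}\bigr)\,d\rho .
\]

\begin{lemma}\label{lem:born}
For $q\in X$ we have
\begin{equation}\label{eq:ell}
\sup_\omega\|\jp{s}^\sigma\ell_q(\omega,s)\|_{L^2(ds)}\les\|q\|_X .
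\end{equation}
For all $f\in\cD$ and $x\in\R^2$,
\begin{equation}\label{eq:born}
\begin{aligned}
\Omega[q]f(x)=\frac1{8\pi^2}\int_{\Sp}\int_0^\infty
\Bigl(&\ell_q\bigl(\omega,x\cdot\omega-\tfrac r2\bigr)\\
&-\frac{\hat q(0)}{x\cdot\omega-\frac r2+i}\Bigr)
f(x-r\omega)\,dr\,d\omega .
\end{aligned}
\end{equation}
Consequently $\Omega[q]=A_q+\hat q(0)K$, where $A_q$ is linear in $q$ and
$\|A_q\|_\ad\les\|q\|_X$.
\end{lemma}

\begin{proof}
Since $\hat q\in H^{1+\delta}(\R^2)$, the trace theorem shows that
$\rho\mapsto\hat q(\rho\omega)-\hat q(0)e^{-|\rho|}$ has $H^\sigma(\R)$
norm $O(\|q\|_X)$. This function vanishes at $0$. For
$\frac12<\sigma<1$, multiplication by $\mathbf 1_{(0,\infty)}$ is bounded
on the subspace of $H^\sigma(\R)$ of functions vanishing at $0$
\cite[Chapter 1, Theorems 11.4 and 11.5]{LM}. This proves
\eqref{eq:ell}. In particular $\|\ell_q(\omega,\cdot)\|_1\les\|q\|_X$.

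For fixed $x$ and $f$, both sides of \eqref{eq:born} are continuous in
$q\in X$. So we may take $q$ in the Schwartz class. For $\varepsilon>0$,
\[
(-\Delta-|\xi|^2-i\varepsilon)^{-1}(e_\xi q)(x)
=\frac i{4\pi^2}\int_{\R^2}\int_0^\infty
e^{ix\cdot(\xi+\zeta)-it(|\zeta|^2+2\xi\cdot\zeta)-\varepsilon t}
\hat q(\zeta)\,dt\,d\zeta .
\]
Integrate against $\hat f(\xi)\,d\xi/4\pi^2$, and substitute
$\zeta=\rho\omega$, $r=2t\rho$. The result is
\[
\frac i{8\pi^2}\int_{\Sp}\int_0^\infty\!\!\int_0^\infty
e^{-\varepsilon r/2\rho}\,e^{i\rho(x\cdot\omega-r/2)}\,
\hat q(\rho\omega)f(x-r\omega)\,d\rho\,dr\,d\omega .
\]
Let $\varepsilon\to0$ by dominated convergence. Since
$i\int_0^\infty e^{i\rho s-\rho}d\rho=-(s+i)^{-1}$, we obtain
\eqref{eq:born}.

With $y=x-r\omega$ we have $dy=r\,dr\,d\omega$ and
\[
x\cdot\omega-\frac r2=y\cdot\omega+\frac r2=\frac{|x|^2-|y|^2}{2r}.
\]
So the second term in \eqref{eq:born} is $\hat q(0)Kf$. The first has the
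kernel $A_q=\ell_q/(8\pi^2r)$. Polar coordinates about $x$, respectively
about $y$, bound its two Schur integrals by
$\int_{\Sp}\|\ell_q(\omega,\cdot)\|_1\,d\omega$.
\end{proof}

\begin{proposition}\label{pro:structure}
Let $a\in\cA(X)$ and $t_a(\xi)=\int a(\xi)(x)\,dx$. Then
\begin{equation}\label{eq:structure}
\Omega[a]=A+K\,t_a(D),\qquad\|A\|_\ad<\infty .
\end{equation}
Hence $\Omega[a]$ has the bounds \eqref{eq:weak} and is bounded on $L^p$
for $1<p<\infty$. It is admissible in each of the following cases:

\emph{(a)} $a$ vanishes near $\xi=0$;

\emph{(b)} $a=\chi\cdot(q+\cO(\lambda^{0+}))$ with $q\in X$ and
$\int q=0$.
\end{proposition}

Symbols of the form (b) belong to $\cA(X)$ by Lemma \ref{lem:wiener}.

\begin{proof}
Write $a$ as in \eqref{eq:wiener}. Fubini's theorem gives
$\Omega[a]f=\Omega[q_0]f+\int\Omega[Q(h)]\tau_hf\,dh$. Lemma
\ref{lem:born} now yields \eqref{eq:structure}, with
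$A=A_{q_0}+\int A_{Q(h)}\tau_h\,dh$.

The operator $t_a(D)$ is convolution with a finite measure, so it is
bounded on every $L^p$ and on $\cH^1$. By Lemma \ref{lem:K}(i), both
$Kt_a(D)$ and its adjoint $-\overline{t_a}(D)K$ are bounded on $L^2$ and
from $\cH^1$ to $L^1$, and $Kt_a(D)$ is of weak type $(1,1)$. Duality and
interpolation give the remaining bounds.

In case (a), choose $\varphi\in C_c^\infty$ with $\varphi(0)=1$ and
$\varphi t_a=0$. Then
\[
Kt_a(D)=K(I-\varphi(D))\,t_a(D)
=\Bigl(\int\check\varphi(h)K(I-\tau_h)\,dh\Bigr)t_a(D).
\]
In case (b), $t_a=\chi\cdot\cO(\lambda^{0+})$. Thus
$\jp{h}^\varepsilon\check t_a\in L^1$ and $\int\check t_a=0$, so that
\[
Kt_a(D)=\int\check t_a(h)K(\tau_h-I)\,dh .
\]
Both operators are admissible by Lemma \ref{lem:K}(ii).
\end{proof}

\section{High-energy estimates}\label{sec:high}

\begin{proof}[Proof of Proposition \ref{pro:high}]
By Proposition \ref{pro:structure}(a), we need only show that
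$\tilde\chi a_V\in\cA(X)$. Let $B(\lambda)=vR_0(\lambda)v$ and
$\Gamma=UBM^{-1}BU$. Then $M^{-1}=U-UBU+\Gamma$, and hence
\begin{equation}\label{eq:three}
a_V(\xi)=V-Ve_{-\xi}R_0(|\xi|)(e_\xi V)
+e_{-\xi}v\,\Gamma(|\xi|)(ve_\xi).
\end{equation}
The first term is a constant, so it lies in $\cA(X)$.

\smallskip\noindent\emph{The third term.}
For $\nu>\frac12$ and $\lambda\ge\lambda_0/2$, the operators
$\lambda R_0(\lambda)$ and $\nabla R_0(\lambda)$ are uniformly bounded
from $L^2_\nu$ to $L^2_{-\nu}$ \cite[Appendix A]{Agmon}. The kernel of
$R_0(\lambda)$ is $\frac i4H_0^{(1)}(\lambda|x-y|)$. By the chain rule and
Bessel's equation, it satisfies
\[
\lambda\partial_\lambda R_0=(x-y)\cdot\nabla_xR_0,\qquad
\partial_\lambda^2R_0=-|x-y|^2R_0-\lambda^{-1}\partial_\lambda R_0 .
\]
With \eqref{eq:v}, this gives $\|\partial_\lambda^kB\|\les\lambda^{-1}$
for $k\le2$. It follows that $M^{-1}$ and its first two derivatives are
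bounded on $[\lambda_0/2,\infty)$, and that
$\|\partial_\lambda^k\Gamma\|\les\lambda^{-2}$ there. By \eqref{eq:v},
$ve_\xi\in L^2$ and the multiplication operator $e_{-\xi}v:L^2\to X$ have
bounded $\xi$-derivatives up to order two. So $\tilde\chi$ times the
third term belongs to $H^2(\R^2;X)\subset\cA(X)$.

\smallskip\noindent\emph{The second term.}
Write \eqref{eq:born} as
$\Omega[V]f(x)=\int\mathfrak b(x,h)f(x-h)\,dh$. Comparison with the
definition of $\Omega[V]$ shows that, for each $x$,
\[
e^{-ix\cdot\xi}R_0(|\xi|)(e_\xi V)(x)=\mathcal F_h\mathfrak b(x,\cdot)(\xi)
\qquad\text{on }\{\xi\ne0\}.
\]
We split
\[
\mathfrak b(x,h)=\hat V(0)\kappa(h)+\mathfrak b_1(x,h),\qquad
\kappa(h)=\frac1{4\pi^2|h|(|h|-2i)} .
\]
Then
\[
8\pi^2r\,\mathfrak b_1(x,r\omega)
=\ell_V\bigl(\omega,x\cdot\omega-\tfrac r2\bigr)
+\frac{\hat V(0)\,x\cdot\omega}{(x\cdot\omega-\frac r2+i)(i-\frac r2)} .
\]
Since $\jp{r}\les\jp{x}\jp{x\cdot\omega-r/2}$, the last fraction is
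$O(\jp{x}^2\jp{r}^{-2})$. The same inequality and \eqref{eq:ell} give
\[
\int_0^\infty\jp{r}^{2\sigma}|r\,\mathfrak b_1(x,r\omega)|^2\,dr\les\jp{x}^4 .
\]
As $2\sigma>1$, the Cauchy--Schwarz inequality in $r$ yields
\[
\int\|V\mathfrak b_1(\cdot,h)\|_X\,dh\les\|\jp{x}^2V\|_X<\infty .
\]
Thus $\mathfrak b_1$ contributes an element of $\cA(X)$.

Finally, $\kappa$ is locally integrable and $\nabla\kappa$ is integrable
on $\{|h|\ge1\}$. Hence $\|\kappa-\tau_z\kappa\|_1\les\jp{z}$, and
\[
\kappa-\check\chi*\kappa=\int\check\chi(z)(\kappa-\tau_z\kappa)\,dz\in L^1 .
\]
This says that $\tilde\chi\hat\kappa\in\cA(\C)$, and the proof is
complete.
\end{proof}

\section{Low-energy properties of the resolvent}\label{sec:thr}

Let $g=g(\lambda)=\frac i4-\frac1{2\pi}(\log\frac\lambda2+\gamma)$, where
$\gamma$ is Euler's constant, and let $r=|x-y|$. The series and the
large-argument asymptotics of $H_0^{(1)}$ \cite[Chapter 9]{AS} give
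\begin{equation}\label{eq:hankel}
R_0(\lambda)(x,y)=g-\frac{\log r}{2\pi}
+\lambda^2r^2\Bigl(-\frac g4+\frac{\log r-1}{8\pi}\Bigr)+\varrho(\lambda r),
\end{equation}
where $|\varrho^{(k)}(z)|\les|z|^{2+\delta-k}$ for $k\le2$. This holds for
$\lambda>0$ and also for $\lambda\in i(0,\infty)$. Let $G_0$ have the
kernel $-\frac1{2\pi}\log r$, and put $T=U+vG_0v$. Estimating
Hilbert--Schmidt norms by \eqref{eq:v}, we get
\begin{equation}\label{eq:M}
M=T+g\,v\otimes v+E,\qquad E=\lambda^2(gE_1+E_2)+\cO(\lambda^{2+}).
\end{equation}
Here $E_1$ and $E_2$ have the kernels $-\frac14v(x)r^2v(y)$ and
$\frac1{8\pi}v(x)r^2(\log r-1)v(y)$. Likewise, for $\xi=\lambda\omega$,
\begin{equation}\label{eq:taylor}
ve_\xi=v+i\lambda(x\cdot\omega)v-\tfrac12\lambda^2(x\cdot\omega)^2v
+\cO(\lambda^{2+})\quad\text{in }L^2 .
\end{equation}

\subsection{Zero-energy solutions}

\begin{lemma}\label{lem:zero}
The bounded solutions of $H\psi=0$ correspond bijectively to the pairs
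$(u,c)\in L^2\times\C$ such that $Tu=cv$ and $\int vu=0$. The
correspondence is $\psi=c-G_0(vu)$, $u=Uv\psi$. A nonzero solution is
\begin{itemize}
\item an s-wave resonance if $c\ne0$;
\item a p-wave resonance if $c=0$ and $\int x\,vu\,dx\ne0$;
\item an eigenfunction if $c=0$ and $\int x\,vu\,dx=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q=vu$ with $u\in L^2$, the function $G_0q$ is locally bounded. Expand
$\log|x-y|$ in $y$ on $|y|\le|x|/2$, and use the Cauchy--Schwarz
inequality and \eqref{eq:v} on the rest. As $|x|\to\infty$, this gives
\begin{equation}\label{eq:G0}
G_0q(x)=-\frac{\log|x|}{2\pi}\int q
+\frac x{2\pi|x|^2}\cdot\int yq(y)\,dy+O(|x|^{-2}).
\end{equation}
If $\psi$ is a bounded solution and $u=Uv\psi$, then $\psi+G_0(vu)$ is
harmonic with at most logarithmic growth. So it is a constant $c$.
Boundedness of $\psi$ forces $\int vu=0$, and multiplying by $v$ gives
$Tu=cv$. Conversely, given such a pair, $\psi=c-G_0(vu)$ is bounded and
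$v\psi=Uu$, so $\Delta\psi=vu=V\psi$. The three types are read off from
\eqref{eq:G0}.
\end{proof}

Every $L^2$ solution lies in $H^2\subset L^\infty$, so the lemma covers
all eigenfunctions. Let $S$ be the orthogonal projection onto
\[
\cN=\{u\in L^2:\ Tu=0,\ (u,v)=0\}.
\]
Since $T-U$ is compact, $S$ has finite rank. It is real and symmetric,
and $ST=TS=0$, $Sv=0$. Put $\eta_j=S(x_jv)$. By Lemma \ref{lem:zero},
\begin{equation}\label{eq:pwave}
H\text{ has no p-wave resonance}\iff\eta_1=\eta_2=0 .
\end{equation}

The operator $\Lambda=T+S+i\,v\otimes v$ is Fredholm of index zero. If
$\Lambda u=0$, then the imaginary part of $(\Lambda u,\bar u)$ gives
$(u,v)=0$, and applying $S$ gives $Su=0$. Then $Tu=0$, so $u\in\cN$ and
$u=Su=0$. Hence $\Lambda$ is invertible, and we may define
\[
w=\Lambda^{-1}v,\qquad\alpha=(w,v),\qquad
m(\lambda)=\frac1{1+\alpha(g(\lambda)-i)} .
\]
We claim that
\begin{equation}\label{eq:swave}
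H\text{ has an s-wave resonance}\iff\alpha=0 .
\end{equation}
Indeed, applying $S$ to $\Lambda w=v$ gives $Sw=0$. So $\alpha=0$ implies
$Tw=v$ and $(w,v)=0$. Conversely, if $Tu=v$ and $(u,v)=0$, then
$\Lambda(u-Su)=v$, whence $\alpha=(u-Su,v)=0$.

On $\cN$ consider the real symmetric operators
\[
Z_1=SE_1S=\tfrac12(\eta_1\otimes\eta_1+\eta_2\otimes\eta_2),\qquad
Z_2=SE_2S .
\]
Let $n$ be the rank of $Z_1$.

\begin{lemma}\label{lem:Y}
For small $\lambda$, the inverse $Y=(gZ_1+Z_2)^{-1}$ exists on $\cN$, and
\[
Y=\cO(1),\qquad\tr(YZ_1)=n/g+O(|g|^{-2}).
\]
\end{lemma}

\begin{proof}
We first show that $Z_2$ is positive definite on $\ker Z_1$. Let
$u\in\ker Z_1$ be real and nonzero. Then $q=vu\ne0$, because
$Uu=-vG_0q$. By \eqref{eq:hankel} with $\lambda=i\mu$,
\[
\frac1{4\pi^2}\int\frac{|\hat q(\xi)|^2}{|\xi|^2+\mu^2}\,d\xi
=(q,G_0q)-\mu^2(u,Z_2u)+O(\mu^{2+\delta}).
\]
Subtract this from its limit at $\mu=0$, and divide by $\mu^2$. Monotone
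convergence gives
$(u,Z_2u)=(4\pi^2)^{-1}\int|\hat q|^2|\xi|^{-4}\,d\xi>0$.

Let $\Pi$ be the orthogonal projection of $\cN$ onto the range of $Z_1$,
and put $J=g^{-1}\Pi+I-\Pi$. Then
\[
J(gZ_1+Z_2)=Z_1+(I-\Pi)Z_2+g^{-1}\Pi Z_2 .
\]
At $1/g=0$ the right side is block triangular with invertible diagonal
blocks. Therefore $Y$ is analytic in $1/g$ near $0$, and the polynomial
$g\mapsto\det(gZ_1+Z_2)$ has degree exactly $n$. Its logarithmic
derivative is $\tr(YZ_1)$.
\end{proof}

\subsection{Asymptotic behavior of $u_\xi$}
Let $p_1(x)=x_1^2-x_2^2$ and $p_2(x)=2x_1x_2$. Up to normalization, the
scattering amplitude is
\[
F(\lambda,\theta,\omega)=(u_{\lambda\omega},ve_{-\lambda\theta}),\qquad
\theta,\omega\in\Sp .
\]

\begin{proposition}\label{pro:exp}
Let $\xi=\lambda\omega$ with $\lambda$ small.

\emph{(i)} If zero is regular, then $u_\xi=m(\lambda)w+\cO(\lambda^{0+})$.

\emph{(ii)} Under \eqref{eq:S}, there are $u_0,u_1,u_2\in L^2$ with
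$(u_j,v)=0$ such that
\[
u_\xi=u_0+p_1(\omega)u_1+p_2(\omega)u_2+\cO(\lambda^{0+}).
\]
Moreover, $u_1=u_2=0$ if and only if \eqref{eq:Q} holds.

\emph{(iii)} For every threshold type, uniformly in $\theta$ and $\omega$,
\[
F(\lambda,\theta,\omega)=\alpha m(\lambda)
+\sum_{j,k=1}^2\omega_j\theta_k\,(Y\eta_j,\eta_k)+O(\lambda^{0+}).
\]
\end{proposition}

\begin{proof}
Put $N=M+S=N_0+E$, where $N_0=\Lambda+(g-i)v\otimes v$. The formula for a
rank-one perturbation gives
\[
N_0^{-1}=\Lambda^{-1}-(g-i)m\,w\otimes w=\cO(\lambda^{0-}),\qquad
N_0^{-1}v=mw .
\]
Since $E=\cO(\lambda^{2-})$, a Neumann series gives
$N^{-1}=N_0^{-1}+\cO(\lambda^{2-})$. Hence
\begin{equation}\label{eq:Nv}
N^{-1}(ve_\xi)=mw+\cO(\lambda^{1-}).
\end{equation}
If zero is regular, then $S=0$ and $N=M$. This proves (i).

In general $SN_0=N_0S=S$, and so
\begin{equation}\label{eq:SN}
SN^{-1}=S-SEN^{-1},\qquad N^{-1}S=S-N^{-1}ES .
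\end{equation}
Thus the operator $Z=S-SN^{-1}S$ on $\cN$ satisfies
\[
Z=SES+\cO(\lambda^{4-})=\lambda^2(gZ_1+Z_2)+\cO(\lambda^{2+}).
\]
By Lemma \ref{lem:Y}, $Z^{-1}=\lambda^{-2}(Y+\cO(\lambda^{0+}))$.
Multiplying by $M=N-S$, one checks that
$M^{-1}=N^{-1}+N^{-1}SZ^{-1}SN^{-1}$. Therefore
\begin{equation}\label{eq:u}
\begin{gathered}
u_\xi=N^{-1}(ve_\xi)+N^{-1}SZ^{-1}b_\xi,\\
b_\xi=SN^{-1}(ve_\xi)=S(ve_\xi)-SEN^{-1}(ve_\xi).
\end{gathered}
\end{equation}

By \eqref{eq:taylor},
$b_\xi=i\lambda(\omega_1\eta_1+\omega_2\eta_2)+\cO(\lambda^{2-})$. Since
$N^{-1}$ is symmetric for the bilinear pairing,
\[
F=\bigl(N^{-1}(ve_{\lambda\omega}),ve_{-\lambda\theta}\bigr)
+\bigl(Z^{-1}b_{\lambda\omega},b_{-\lambda\theta}\bigr).
\]
Together with \eqref{eq:Nv}, this proves (iii).

Now assume \eqref{eq:S}. Then $\alpha=0$, $m=1$, $\eta_1=\eta_2=0$ and
$Y=Z_2^{-1}$. Expanding $|x-y|^2$ shows that
$SE_1w=-\frac14\alpha\,S(|x|^2v)=0$, so no logarithm survives in $b_\xi$.
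By \eqref{eq:M}, \eqref{eq:taylor} and \eqref{eq:Nv},
\[
b_\xi=-\lambda^2\Bigl(\tfrac12S\bigl((x\cdot\omega)^2v\bigr)+SE_2w\Bigr)
+\cO(\lambda^{2+}).
\]
Insert this in \eqref{eq:u}. Use $N^{-1}S=S+\cO(\lambda^{2-})$ and
\[
2(x\cdot\omega)^2=|x|^2+p_1(x)p_1(\omega)+p_2(x)p_2(\omega).
\]
We obtain the expansion in (ii), with
\[
u_0=w-Z_2^{-1}S\bigl(E_2w+\tfrac14|x|^2v\bigr),\qquad
u_j=-\tfrac14Z_2^{-1}S(p_jv)\quad(j=1,2).
\]
All three satisfy $(u_j,v)=0$, because $\alpha=0$ and $Sv=0$. By Lemma
\ref{lem:zero}, $\cN=\{Uv\psi:\psi\in\ker_{L^2}H\}$ in the present case.
So $S(p_1v)=S(p_2v)=0$ is exactly \eqref{eq:Q}.
\end{proof}

\section{Low-energy estimates}\label{sec:low}

\begin{proof}[Proof of Proposition \ref{pro:low}]
By \eqref{eq:v}, we have $e_{-\xi}v=v+\cO(\lambda)$ as multiplication
operators from $L^2$ to $X$.

(i) Proposition \ref{pro:exp}(i) gives
$\chi a_V=\chi m\,vw+\chi\cdot\cO(\lambda^{0+})$ in $X$. Here
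$\alpha\ne0$, so $m''=O(\lambda^{-2}|\log\lambda|^{-2})$. Lemma
\ref{lem:wiener}(ii) and (iii) show that $\chi a_V\in\cA(X)$, and
Proposition \ref{pro:structure} applies.

(ii) Proposition \ref{pro:exp}(ii) gives
$\chi a_V=a_0+p_1(\omega)a_1+p_2(\omega)a_2$, where
\[
a_0=\chi\cdot\bigl(vu_0+\cO(\lambda^{0+})\bigr),\qquad
a_j=\chi e_{-\xi}vu_j=\chi\cdot\bigl(vu_j+\cO(\lambda)\bigr)\quad(j=1,2).
\]
Since $\int vu_j=0$, all three operators $\Omega[a_j]$ are admissible by
Proposition \ref{pro:structure}(b). If \eqref{eq:Q} holds, then
$a_1=a_2=0$, and $\cW^{\mathrm L}$ is bounded on $L^1$ and on $L^\infty$.

It remains to prove the $L^1$ bound without \eqref{eq:Q}. Let
$\mathcal R_j$ be the multiplier with symbol $p_j(\xi)/|\xi|^2$, and let
$P_\rad$ denote averaging over rotations. For $j=1,2$, the function
$e_\xi a_j(\xi)=\chi vu_j$ depends on $\xi$ only through $|\xi|$. Hence
$\Omega[a_j]=\Omega[a_j]P_\rad$, and
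\[
\cW^{\mathrm L}=\Omega[a_0]+\sum_{j=1}^2\Omega[a_j]\,P_\rad\mathcal R_j .
\]
If $f\in C_c^\infty(\R^2)$ is radial, its Newton potential $\Phi$
satisfies $\Phi'(r)=r^{-1}\int_0^rf(s)s\,ds$. Therefore
\[
\mathcal R_jf(x)=p_j(\partial)\Phi(x)
=p_j\Bigl(\frac x{|x|}\Bigr)
\Bigl(f(|x|)-\frac2{|x|^2}\int_0^{|x|}f(s)s\,ds\Bigr).
\]
Thus $\|\mathcal R_jP_\rad f\|_\infty\le2\|f\|_\infty$ for all
$f\in C_c^\infty$. By duality, $P_\rad\mathcal R_j$ is bounded on $L^1$,
and so is $\cW^{\mathrm L}$.
\end{proof}

\section{Negative results}\label{sec:neg}

\subsection{A Dini condition for the scattering amplitude}
We use Hardy's inequality in the following form: for
$\Phi\in C_c(0,\infty)$,
\begin{equation}\label{eq:hardy}
\int_0^\infty|\Phi(\lambda)|\,\frac{d\lambda}\lambda
\les\int_\R\Bigl|\int_0^\infty e^{i\lambda s}\Phi(\lambda)\,d\lambda\Bigr|\,ds .
\end{equation}
This is the estimate
$\int|\hat f(\lambda)||\lambda|^{-1}d\lambda\les\|f\|_{\cH^1(\R)}$
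\cite[Chapter III]{Stein}. Indeed, if $\hat f$ is supported in a
half-line $(0,\infty)$, then the Hilbert transform of $f$ is $-if$, so
$\|f\|_{\cH^1}\sim\|f\|_1$.

\begin{lemma}\label{lem:dini}
If $W$ is bounded on $L^1$ or on $L^\infty$, then
\begin{equation}\label{eq:dini}
\int_0^{\lambda_0/2}\|F(\lambda,\cdot,\cdot)\|_{L^1(\Sp\times\Sp)}\,
\frac{d\lambda}\lambda<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ let
$\varphi_\varepsilon(\lambda)=\chi(\lambda)-\chi(\lambda/\varepsilon)$.
The multipliers $\varphi_\varepsilon(|D|)$ are bounded on $L^1$ and on
$L^\infty$, uniformly in $\varepsilon$. By \eqref{eq:stat}, the operator
$(I-W)\varphi_\varepsilon(|D|)$ has the continuous kernel
\[
k_\varepsilon(x,y)=\frac i{8\pi}\int_0^\infty
\Bigl(M(\lambda)^{-1}vJ_0(\lambda|\cdot-y|),\
vH_0^{(1)}(\lambda|\cdot-x|)\Bigr)
\varphi_\varepsilon(\lambda)\lambda\,d\lambda .
\]
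The hypothesis therefore gives, with $C$ independent of $\varepsilon$,
\begin{equation}\label{eq:either}
\sup_y\int|k_\varepsilon(x,y)|\,dx\le C
\qquad\text{or}\qquad
\sup_x\int|k_\varepsilon(x,y)|\,dy\le C .
\end{equation}

As $r\to\infty$, we have the far-field formula
\[
vH_0^{(1)}(\lambda|\cdot-r\theta|)
=\Bigl(\frac2{\pi\lambda r}\Bigr)^{1/2}e^{i(\lambda r-\pi/4)}
\bigl(ve_{-\lambda\theta}+o(1)\bigr)\quad\text{in }L^2,
\]
uniformly for $\lambda\in\operatorname{supp}\varphi_\varepsilon$. On
compact sets this is the large-argument asymptotics of $H_0^{(1)}$. The
tails are uniformly small, by $|H_0^{(1)}(z)|\les z^{-1/2}$ and
\eqref{eq:v}.

Take $x=(R+s)\theta$ and $y=(R+s')\omega$, and write
$J_0=\frac12\bigl(H_0^{(1)}+\overline{H_0^{(1)}}\bigr)$. The first
summand produces the phase $e^{i\lambda(2R+s+s')}$. Its contribution to
$Rk_\varepsilon$ tends to zero as $R\to\infty$, by the Riemann--Lebesgue
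lemma. The second summand gives
\[
\lim_{R\to\infty}R\,k_\varepsilon\bigl((R+s)\theta,(R+s')\omega\bigr)
=\frac i{8\pi^2}\,\mathfrak k_\varepsilon(s-s',\theta,\omega),
\]
where
\[
\mathfrak k_\varepsilon(s,\theta,\omega)=\int_0^\infty e^{i\lambda s}
\varphi_\varepsilon(\lambda)F(\lambda,\theta,\omega)\,d\lambda .
\]
In the first case of \eqref{eq:either}, fix $\omega$ and $s'=0$, and
write $dx=(R+s)\,ds\,d\theta$. Fatou's lemma gives
$\iint|\mathfrak k_\varepsilon|\,ds\,d\theta\les1$. In the second case,
fix $\theta$ and $s=0$, and argue in the same way. Integrating over the
remaining angle, we find in both cases that
\[
\|\mathfrak k_\varepsilon\|_{L^1(\R\times\Sp\times\Sp)}\les1
\]
uniformly in $\varepsilon$. Apply \eqref{eq:hardy} for each
$(\theta,\omega)$, integrate in the angles, and let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:neg}}
(i) Integrating Proposition \ref{pro:exp}(iii) over $\Sp\times\Sp$ gives
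\begin{align*}
\iint F\,d\theta\,d\omega&=4\pi^2\alpha m(\lambda)+O(\lambda^{0+}),\\
\iint(\theta\cdot\omega)F\,d\theta\,d\omega
&=2\pi^2\tr(YZ_1)+O(\lambda^{0+}).
\end{align*}
If there is no s-wave resonance, then $\alpha\ne0$ by \eqref{eq:swave},
and $g\alpha m\to1$ as $\lambda\to0$. If there is a p-wave resonance,
then $n\ge1$ by \eqref{eq:pwave}, and $g\tr(YZ_1)\to n$ by Lemma
\ref{lem:Y}. In either case
$\|F(\lambda,\cdot,\cdot)\|_{L^1}\gtrsim|\log\lambda|^{-1}$ for small
$\lambda$. This contradicts \eqref{eq:dini}.

(ii) Let $W$ be bounded on $L^\infty$. Then \eqref{eq:S} holds by (i).
Fix $u\in L^2$, and put $f_1=Uvu\in L^1\cap L^2$. By duality there is
$f_2\in L^1\cap L^2$ such that $(Wf,f_1)=(f,f_2)$ for all $f\in L^2$.
Comparison with \eqref{eq:stat} gives $(\phi_\xi,f_1)=(e_\xi,f_2)$ for
$\xi\ne0$. Also $v\phi_\xi=ve_\xi-(M-U)u_\xi=Uu_\xi$. Therefore
\[
(u_\xi,u)=\hat f_2(-\xi),\qquad\xi\ne0 .
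\]
The right side is continuous at $\xi=0$. By Proposition
\ref{pro:exp}(ii), the function
$p_1(\omega)(u_1,u)+p_2(\omega)(u_2,u)$ is then constant on $\Sp$, and so
$(u_1,u)=(u_2,u)=0$. Since $u$ was arbitrary, $u_1=u_2=0$, which is
\eqref{eq:Q}. This completes the proof of Proposition \ref{pro:neg}, and
with it the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\end{document}
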